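\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theoremLetter}{Theorem}
\renewcommand{\thetheoremLetter}{\Alph{theoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}

\title{Integral Dirichlet series of bounded characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

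\begin{document}

\begin{abstract}
By a theorem of Salem and Cantor, a power series with integer coefficients and bounded characteristic in the unit disc is rational. We extend this theorem to Dirichlet series and to infinitely many variables. A general Dirichlet series with integer coefficients is a quotient of two Dirichlet polynomials if and only if it has finite mean characteristic in the right half-plane. A power series with integer coefficients and bounded characteristic in the infinite polydisc is a rational function of finitely many of its variables.

As a consequence, we determine all Dirichlet series with integer coefficients in the Hardy spaces $\mathcal{H}^p$ with $p>0$, taken together, and all sets of positive integers whose Dirichlet series lies in one of these spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the analytic conditions which force a Dirichlet series with integer coefficients to be a quotient of two finite sums. We give a necessary and sufficient condition, with no hypothesis on the arithmetic or the spacing of the exponents.

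The ingredients are (1) a determinant estimate which takes the place of Kronecker's criterion on Hankel determinants, (2) a limiting procedure which attaches square-summable coefficients to bounded holomorphic functions that need not be almost periodic, and (3) a construction of such functions from a bound on the characteristic.

Section \ref{ssec:intro:series} fixes notation, and Section \ref{ssec:intro:classical} recalls the earlier work. Our results are stated in Section \ref{ssec:intro:results}.

\subsection{Dirichlet series}\label{ssec:intro:series}

By a \emph{Dirichlet series} we mean a formal sum
\begin{equation}
F(s)=\sum_{\lambda\geq 0}a(\lambda)e^{-\lambda s}
\end{equation}
such that each bounded interval contains only finitely many $\lambda$ with $a(\lambda)\neq0$. These $\lambda$ are the \emph{exponents} of $F$. A \emph{Dirichlet polynomial} is a Dirichlet series with finitely many exponents. We call $F$ \emph{rational} if $QF=P$ for Dirichlet polynomials $P$ and $Q\neq0$.

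Write $s=\sigma+it$. If $F$ is meromorphic for $\sigma>0$, with spherical derivative $F^{\#}=|F'|/(1+|F|^2)$, we define its (lower) \emph{mean characteristic}
\begin{equation}\label{eq:characteristic}
\mathbf{T}(F)=\liminf_{|J|\to\infty}\ \frac{2}{|J|}\int_J\int_0^{\infty}\sigma\,F^{\#}(\sigma+it)^2\,d\sigma\,dt\ \in[0,\infty].
\end{equation}
Here $J$ runs over bounded open intervals in any position, and $|J|$ is the length. For example, if $F(s)=f(e^{-s})$, then $\mathbf{T}(F)$ is the Ahlfors--Shimizu characteristic of $f$ in the unit disc.

An \emph{ordinary} Dirichlet series is one of the form $\sum_{n\geq1}a_nn^{-s}$. Let $p_1,p_2,\ldots$ be the primes. Bohr's substitution $z_k=p_k^{-s}$ identifies ordinary Dirichlet series with formal power series in $z_1,z_2,\ldots$, and we use this identification throughout. Given such a series $G$, set $G_d=G(z_1,\ldots,z_d,0,0,\ldots)$. Let $\D$ be the open unit disc and $\T$ the unit circle. We say that $G$ lies in the \emph{Nevanlinna class} $\mathcal{N}$ if every $G_d$ converges on $\D^d$ and
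\begin{equation}\label{eq:Nevanlinna}
\sup_{d\geq1}\ \sup_{0<r<1}\ \int_{\T^d}\log^+|G_d(r\zeta)|\,d\zeta<\infty,
\end{equation}
where $d\zeta$ is the Haar probability measure. Replacing $\log^+|G_d|$ by $|G_d|^p$ defines the \emph{Hardy space} $\mathcal{H}^p$. We have $\mathcal{H}^p\subseteq\mathcal{N}$ for all $p>0$.

\subsection{Classical rationality theorems}\label{ssec:intro:classical}

Consider $f\in\Z[[z]]$. Borel \cite{Borel} proved that $f$ is rational if it is meromorphic in a disc of radius greater than $1$. Dwork \cite{Dwork} gave a version for number fields, with one radius at each place.

At the critical radius $1$, some control at the boundary is needed. The P\'olya--Carlson theorem \cite{Carlson} assumes continuation across an arc. Salem \cite{Salem}, following work of Pisot, instead restricted the values of $f$ inside the disc. This approach was completed by Cantor \cite{Cantor}: the series $f$ is rational if it has bounded characteristic in $\D$, or equivalently if it is a quotient of two bounded holomorphic functions on $\D$. These criteria underlie the theory of Pisot and Salem numbers \cite{Bertin}.

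For finitely many variables, the P\'olya--Carlson theorem was generalized by Martineau \cite{Martineau} and Straube \cite{Straube}. Bell and Chen \cite{BellChen} proved rationality for $D$-finite power series whose coefficients lie in a finite set. These results assume analytic continuation or differential equations, and the number of variables is fixed in advance.

Hardy spaces of Dirichlet series were developed by Hedenmalm--Lindqvist--Seip \cite{HLS} and Bayart \cite{Bayart}. Nevanlinna classes in this setting were studied by Brevig--Perfekt \cite{BP} and Guo--Ni--Zhou \cite{GNZ}. The question settled here is whether the Salem--Cantor theorem holds for these classes, and for general Dirichlet series. We do not know of a place where it has been stated as a conjecture, and we know of no earlier answer, even for the Nevanlinna class in two variables.

\subsection{Bounded characteristic}\label{ssec:intro:results}

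The following is our main theorem.

\begin{theoremLetter}[Dirichlet series]\label{thm:A}
Let $F$ be a Dirichlet series with integer coefficients, absolutely convergent in some half-plane. The following are equivalent.
\begin{enumerate}
\item The series $F$ is rational.
\item There are bounded holomorphic functions $A$ and $B$ on $\{\Re s>0\}$ such that $A=FB$ for large $\Re s$, and such that $\inf_j|B(s_j)|>0$ for some sequence with $\Re s_j\to\infty$.
\item The series $F$ continues meromorphically to $\{\Re s>0\}$, and $\mathbf{T}(F)<\infty$.
\end{enumerate}
If these conditions hold, the exponents of $F$ lie in a finitely generated subgroup of $\R$.
\end{theoremLetter}

When the exponents are integers, this is Cantor's theorem. Note that $A$ and $B$ need not be Dirichlet series, and that the continuation in (3) is not assumed to be almost periodic or of finite order.

\begin{remark}
Condition (2) cannot be weakened to bounded type in the half-plane. Indeed, the Riemann zeta function equals $A/B$ with $B=(s-1)/(s+1)^3$ and $A$ bounded.

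In fact, arbitrarily slow growth is compatible with irrationality. Let $\psi\geq0$ be increasing and unbounded. Choose odd primes $n_k$ with $n_{k+1}\geq2n_k$ and $\psi(n_k)\geq k$, and set $F=\sum_k(n_k^{-s}-(n_k+1)^{-s})$. For $\Re s>0$, the $k$-th term has modulus at most $\min(2,|s|/n_k)$, so $|F(s)|\leq2\psi(|s|)+2$. The exponents of $F$ do not lie in a finitely generated group. Since $F$ is bounded on $\{\Re s>\delta\}$ for each $\delta>0$, this also shows that the abscissa $0$ cannot be increased.
\end{remark}

Our second theorem is the version for the infinite polydisc.

\begin{theoremLetter}[Infinite polydisc]\label{thm:B}
Let $F$ be a formal power series in $z_1,z_2,\ldots$ with integer coefficients.
\begin{enumerate}
\item Suppose $GF=H$ for some $G,H\in\mathcal{N}$ with $G\neq0$. Then $F=P/Q$ for some $d$ and some $P,Q\in\Z[z_1,\ldots,z_d]$ with $Q(0)=1$.
\item We have $F\in\mathcal{N}$ if and only if $F\in\mathcal{H}^p$ for some $p>0$, if and only if
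\begin{equation}\label{eq:cyclotomic}
F(s)=\frac{P(s)}{(1-m_1^{-s})\cdots(1-m_k^{-s})}
\end{equation}
for some integers $m_i\geq2$ and some ordinary Dirichlet polynomial $P$ with integer coefficients.
\end{enumerate}
\end{theoremLetter}

In particular, a finite characteristic leaves room for only finitely many primes. For $\mathcal{H}^p$ with $p\geq1$ this follows from the Riemann--Lebesgue lemma, but for $p<1$ the coefficients need not be bounded.

We record two consequences. The first restates the hypothesis $\mathbf{T}(F)<\infty$ in terms of the values of $F$.

\begin{corollary}\label{cor:values}
Let $F$ be as in Theorem \ref{thm:A}. Assume that $F$ is not rational, and that it continues meromorphically to $\{\Re s>-\epsilon\}$ for some $\epsilon>0$. Fix three distinct points of $\C\cup\{\infty\}$. Let $n(J)$ be the number of $s$ with $\Re s>-\epsilon$ and $\Im s\in J$ at which $F$ takes one of these three values. Then $n(J)/|J|\to\infty$ as $|J|\to\infty$.
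\end{corollary}

The second is a multiplicative counterpart of the periodicity theorems of Szeg\H{o} \cite{Szego} and Helson \cite{Helson} for series with finitely many distinct coefficients.

\begin{corollary}\label{cor:sets}
Let $X$ be a set of positive integers. Then $\sum_{n\in X}n^{-s}$ lies in $\mathcal{N}$ (equivalently, in $\mathcal{H}^p$ for some $p>0$) if and only if $X$ is a finite union of sets
\[
\{c\,m_1^{k_1}\cdots m_r^{k_r}:k_1,\ldots,k_r\geq0\}
\]
with $r\geq0$ and positive integers $c,m_1,\ldots,m_r$.
\end{corollary}

Both theorems are deduced from a criterion for formal series over number fields, which appears below as Theorem \ref{thm:formal}. It extends the Borel--Dwork criterion to Dirichlet series and includes the critical case.

\subsection{Sketch}\label{ssec:intro:sketch}

The classical proofs show that the Hankel determinants of the coefficients tend to zero, and then apply Kronecker's criterion. They use that distinct exponents are distinct integers, so that many of them must be large. In our setting the exponents generate a dense subgroup of $\R$, possibly of infinite rank, and this source of smallness is unavailable.

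Suppose that $F=A/B$, where $A$ and $B$ have square-summable coefficients and $B$ has constant term $\beta\neq0$. If $F$ is not rational, then for any set $S$ of $n$ exponents, the $2n$ series
\[
e^{-\gamma s},\qquad e^{-\gamma s}F\qquad(\gamma\in S)
\]
are linearly independent. Their span has $2n$ distinct leading exponents, and the matrix of coefficients at these exponents has nonzero integer determinant. Multiplying every series by $B$ multiplies this determinant by $\beta^{2n}$.

We have no control over the location of the leading exponents. However, nearly all of the coefficient mass of $A$ and $B$ lies on a finite set $E$, and we may choose $S$ with $|S+E|\leq3n/2$. A quarter of the leading exponents then lie outside $S+E$, and the corresponding columns are small. Hadamard's inequality gives a contradiction.

Determinants attached to the jumps of a vanishing filtration are familiar from Laurent's interpolation determinants \cite{Laurent} and Bost's slope method \cite{Bost}. We also follow Helson and Lowdenslager \cite{HL} in allowing the frequencies of $B$ to be arbitrary nonnegative reals, which may accumulate. The coefficients of $A$ and $B$ are obtained as limits of integrals against harmonic measure, as the base point moves to the right.

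\subsection{Outline}\label{ssec:intro:outline}

Part \ref{part:formal} treats formal series. Section \ref{sec:setup} introduces denominators, Section \ref{sec:det} proves the formal criterion, and Section \ref{sec:rational} describes the shape of rational series.

Part \ref{part:analytic} supplies the analysis. We define boundary coefficients in Section \ref{sec:boundary} and use them to construct denominators in Section \ref{sec:construction}. The results stated above are proved in Section \ref{sec:main}.

\part{Formal series}\label{part:formal}

\section{Setup}\label{sec:setup}

\subsection{Convolution}

We write $e_\gamma=e^{-\gamma s}$. We identify a Dirichlet series with its coefficient function, extended by zero to all of $\R$. The least exponent of a nonzero series $F$ is denoted $\ord F$. Dirichlet series over a field form an integral domain.

Let $a$ be the coefficient function of a Dirichlet series, and let $b$ be \emph{any} function on $\R$ which vanishes on $(-\infty,0)$. Then
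\begin{equation}
(a*b)(\gamma)=\sum_{0\leq\lambda\leq\gamma}a(\lambda)\,b(\gamma-\lambda)
\end{equation}
is a finite sum. This makes the set of such $b$ a module over the ring of Dirichlet series. If $a$ has order $\mu$, then
\begin{equation}\label{eq:leading}
(a*b)(\gamma)=0\quad\text{for }\gamma<\mu,\qquad (a*b)(\mu)=a(\mu)\,b(0).
\end{equation}

\subsection{Denominators}

Let $K$ be a number field. For each place $v$, let $|\cdot|_v$ be the absolute value extending the usual one on $\Q$, and let $\C_v$ be a completed algebraic closure of $K_v$. With $n_v=[K_v:\Q_v]/[K:\Q]$, the product formula reads $\prod_v|x|_v^{n_v}=1$ for $x\in K^\times$.

Given $\sigma\in\R$ and $b\colon\R\to\C_v$, we set
\[
\|b\|_{v,\sigma}=
\begin{cases}
\bigl(\sum_{\gamma\in\R}|b(\gamma)|_v^2\,e^{-2\sigma\gamma}\bigr)^{1/2}&\text{if $v$ is Archimedean,}\\[2pt]
\sup_{\gamma\in\R}|b(\gamma)|_v\,e^{-\sigma\gamma}&\text{if $v$ is non-Archimedean.}
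\end{cases}
\]
For complex-valued $b$ and $\sigma=0$, we write simply $\|b\|$.

\begin{definition}\label{def:denominator}
Let $F$ be a Dirichlet series over $K$, with coefficient function $a$. A \emph{denominator} for $F$ at $v$ of \emph{abscissa} $\sigma$ is a function $b\colon\R\to\C_v$ which vanishes on $(-\infty,0)$ and satisfies
\[
b(0)\neq0,\qquad\|b\|_{v,\sigma}<\infty,\qquad\|a*b\|_{v,\sigma}<\infty.
\]
A \emph{complex denominator} means a denominator of abscissa $0$ at the Archimedean place of $K=\Q$.
\end{definition}

A denominator of abscissa $\sigma$ is also a denominator of any larger abscissa. After multiplying $b$ by a nonzero constant, we may assume that both norms are at most $1$. We then call $b$ \emph{normalized}.

\section{Determinants}\label{sec:det}

In Sections \ref{ssec:det:leading} and \ref{ssec:det:local}, we fix a Dirichlet series $F$ over $K$, with coefficient function $a$. We assume that there is no relation $QF=P$ with Dirichlet polynomials $P$ and $Q\neq0$ over $K$.

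\subsection{Leading exponents}\label{ssec:det:leading}

Let $S\subseteq[0,\infty)$ be a finite set with $n\geq1$ elements. By our assumption, the series $e_\gamma$ and $e_\gamma F$ for $\gamma\in S$ are linearly independent over $K$. Enumerate them as $f_1,\ldots,f_{2n}$, and let $V$ be their span.

The space $V$ has a basis $g_1,\ldots,g_{2n}$ with strictly increasing orders
\[
\mu_1<\cdots<\mu_{2n},\qquad\mu_j=\ord g_j.
\]
To see this, take $g_1$ to be an $f_i$ of least order, and continue inside the hyperplane of $V$ on which the coefficient at $\mu_1$ vanishes. We set
\begin{equation}
\Delta=\det\bigl(f_i(\mu_j)\bigr)_{i,j}\in K,\qquad W=\sum_{j=1}^{2n}\mu_j-2\sum_{\gamma\in S}\gamma,
\end{equation}
where $f_i(\mu_j)$ denotes the coefficient of $f_i$ at $\mu_j$.

\begin{lemma}\label{lem:triangular}
We have $\Delta\neq0$. For any $b\colon\R\to\C_v$ vanishing on $(-\infty,0)$, we have
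\[
\det\bigl((f_i*b)(\mu_j)\bigr)_{i,j}=b(0)^{2n}\Delta.
\]
\end{lemma}

\begin{proof}
Replacing the basis $(f_i)$ by $(g_i)$ multiplies both determinants by the same element of $K^\times$. In the basis $(g_i)$, both matrices are triangular by \eqref{eq:leading}. Their diagonal entries are $g_i(\mu_i)\neq0$ and $g_i(\mu_i)b(0)$ respectively.
\end{proof}

\subsection{Local estimates}\label{ssec:det:local}

\begin{lemma}\label{lem:local}
Let $b$ be a normalized denominator for $F$ at $v$, of abscissa $\sigma$.
\begin{enumerate}
\item If $v$ is non-Archimedean, then $|b(0)|_v^{2n}\,|\Delta|_v\,e^{-\sigma W}\leq1$.
\item Suppose $v$ is Archimedean, and let $0<\varepsilon\leq1/4$. Let $E\subseteq\R$ be a finite set such that the restrictions of $b$ and $a*b$ to $\R\setminus E$ both have $\|\cdot\|_{v,\sigma}$-norm at most $\varepsilon$. If $|S+E|\leq3n/2$, then
\[
|b(0)|_v^{2n}\,|\Delta|_v\,e^{-\sigma W}\leq(4\varepsilon)^{n/2}.
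\]
\end{enumerate}
\end{lemma}

\begin{proof}
The rows of the matrix in Lemma \ref{lem:triangular} are $(c(\mu_j-\gamma))_j$, where $\gamma\in S$ and $c$ is either $b$ or $a*b$.

(1) We have $|c(\mu_j-\gamma)|_v\leq e^{\sigma(\mu_j-\gamma)}$. Hence every term in the expansion of the determinant has absolute value at most $e^{\sigma W}$.

(2) Let $M$ be the matrix with rows $(c(\mu_j-\gamma)e^{-\sigma(\mu_j-\gamma)})_j$. The quantity to be bounded is $|\det M|$. Since the $\mu_j$ are distinct, each row of $M$ has Euclidean norm at most $1$.

At least $m=\lceil n/2\rceil$ of the $\mu_j$ lie outside $S+E$. Select $m$ of the corresponding columns. For these columns we have $\mu_j-\gamma\notin E$ for all $\gamma\in S$, so their squared norms sum to at most $2n\varepsilon^2$. The squared norms of the other $2n-m$ columns sum to at most $2n$. Hadamard's inequality and the inequality of arithmetic and geometric means give
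\[
|\det M|^2\leq\Bigl(\frac{2n\varepsilon^2}{m}\Bigr)^{m}\Bigl(1+\frac{m}{2n-m}\Bigr)^{2n-m}\leq(4e\,\varepsilon^2)^m\leq(4\varepsilon)^{2m}.
\]
The claim follows because $4\varepsilon\leq1$ and $m\geq n/2$.
\end{proof}

\subsection{The formal criterion}

\begin{theorem}\label{thm:formal}
Let $F$ be a Dirichlet series over a number field $K$, whose coefficients are all $v$-integral for $v$ outside a finite set of places. Let $(\sigma_v)_v$ be real numbers, all but finitely many zero, with
\[
\sum_vn_v\sigma_v\leq0.
\]
Assume that $F$ has a denominator of abscissa $\sigma_v$ at every place $v$. Then $QF=P$ for some Dirichlet polynomials $P$ and $Q\neq0$ over $K$.
\end{theorem}

\begin{proof}
After increasing one Archimedean $\sigma_v$, we may assume $\sum_vn_v\sigma_v=0$. Choose a normalized denominator $b_v$ at each place. At all but finitely many places, we can and do take the indicator function of $\{0\}$. Then
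\[
\beta=\prod_v|b_v(0)|_v^{n_v}
\]
is a positive real number.

Suppose the conclusion fails, and let $0<\varepsilon\leq1/4$. Choose a finite set $E$ which satisfies the norm condition of Lemma \ref{lem:local}(2) at all Archimedean places. The subgroup of $\R$ generated by $E$ is isomorphic to some $\Z^r$. A sufficiently large box $S$ in this group satisfies $|S+E|\leq\frac32|S|$, and after a translation we have $S\subseteq[0,\infty)$.

Form $\Delta\in K^\times$ and $W$ for this $S$, with $n=|S|$. Raise the inequalities of Lemma \ref{lem:local} to the powers $n_v$ and multiply them. The factors $|\Delta|_v$ cancel by the product formula, and the factors $e^{-\sigma_vW}$ cancel because $\sum_vn_v\sigma_v=0$. Since $\sum_{v\mid\infty}n_v=1$, we obtain $\beta^{2n}\leq(4\varepsilon)^{n/2}$, that is, $\beta^4\leq4\varepsilon$. This is false for small $\varepsilon$.
\end{proof}

\begin{corollary}\label{cor:formal}
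A Dirichlet series $F$ with integer coefficients which has a complex denominator satisfies $QF=P$ for Dirichlet polynomials $P$ and $Q\neq0$ with integer coefficients.
\end{corollary}

\begin{proof}
Take $K=\Q$ and all $\sigma_v=0$. The indicator function of $\{0\}$ is a denominator at each prime.
\end{proof}

\section{Rational series}\label{sec:rational}

\subsection{Exponents}

\begin{lemma}\label{lem:fg}
The exponents of a rational Dirichlet series lie in a finitely generated subgroup of $\R$.
\end{lemma}

\begin{proof}
Suppose $QF=P$ with $Q\neq0$, and let $\Gamma$ be the group generated by the exponents of $P$ and $Q$. Let $F_1$ be the sum of the terms of $F$ with exponent outside $\Gamma$. Comparing terms with exponent outside $\Gamma$ gives $QF_1=0$, so $F_1=0$.
\end{proof}

The next lemma is a form of Fatou's lemma \cite{Fatou} in several variables.

\begin{lemma}\label{lem:Fatou}
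Let $F$ be an ordinary Dirichlet series with integer coefficients, and suppose $QF=P$ for Dirichlet polynomials $P$ and $Q\neq0$ with integer coefficients. Then we may take $P$ and $Q$ to be coprime elements of some $\Z[z_1,\ldots,z_d]$, with $Q(0)=1$.
\end{lemma}

\begin{proof}
The exponents of $F$ lie in the group $\log\Q_{>0}$. The relation $QF=P$ therefore remains true if we keep only those terms of $P$ and $Q$ with exponent in a given coset of this group. Choose a coset which contains an exponent of $Q$. After a common translation, all the remaining exponents are logarithms of positive integers. Thus we may assume $P,Q\in\Z[z_1,\ldots,z_d]$, and we may cancel their common factors. By the proof of Lemma \ref{lem:fg}, we have $F\in\Z[[z_1,\ldots,z_d]]$.

Suppose a prime $p$ divides $Q(0)$ (this includes the case $Q(0)=0$). Then $Q$ lies in the maximal ideal $\mathfrak{m}=(p,z_1,\ldots,z_d)$. Let $\mathcal{O}$ be the local ring at $\mathfrak{m}$. Its completion $\widehat{\mathcal{O}}=\Z_p[[z_1,\ldots,z_d]]$ contains $F$, so $P\in Q\widehat{\mathcal{O}}\cap\mathcal{O}=Q\mathcal{O}$ by faithful flatness. Hence $Q$ divides $UP$ for some polynomial $U\notin\mathfrak{m}$. By coprimality $Q$ divides $U$, which is impossible. So $Q(0)=\pm1$.
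\end{proof}

\subsection{Cyclotomic denominators}

We use the following form of Kronecker's theorem, due to Boyd \cite{Boyd} and Smyth \cite{Smyth}. If a nonzero $Q\in\Z[z_1,\ldots,z_d]$ satisfies $\int_{\T^d}\log|Q|\,d\zeta=0$, then $Q$ is, up to sign, a monomial times a product of factors $\Phi(z^\alpha)$, with $\Phi$ a cyclotomic polynomial and $\alpha\in\Z^d\setminus\{0\}$.

\begin{lemma}\label{lem:cyclotomic}
In the situation of Lemma \ref{lem:Fatou}, assume moreover that $F$ converges on $\D^d$. Then $F$ has the form \eqref{eq:cyclotomic}.
\end{lemma}

\begin{proof}
We first check that $Q$ has no zero in $\D^d$. Otherwise, some irreducible factor $Q_1$ of $Q$ over $\C$ has a zero there. The zeros of $Q_1$ in $\D^d$ are then Zariski dense in $\{Q_1=0\}$, and $P=QF$ vanishes on them. This contradicts coprimality.

For each $\zeta\in\T^d$, Jensen's formula gives $\int_\T\log|Q(w\zeta)|\,dw=\log|Q(0)|=0$. Integrating over $\zeta$ shows that the theorem quoted above applies to $Q$.

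If $\alpha$ has entries of both signs, then $z^\alpha$ takes every nonzero value on $(\D\setminus\{0\})^d$, so no factor $\Phi(z^\alpha)$ can occur. Also $\Phi(z^{-\alpha})$ and $\Phi(z^{\alpha})$ agree up to a sign and a monomial. So we may assume that all $\alpha$ lie in $\Z_{\geq0}^d$, and then the monomial factor is trivial because $Q(0)=1$. Each $\Phi(z^\alpha)$ divides some $1-z^{k\alpha}$ with $k\geq1$, and the latter has the form $1-m^{-s}$ with $m\geq2$.
\end{proof}

\part{Bounded characteristic}\label{part:analytic}

\section{Boundary coefficients}\label{sec:boundary}

\subsection{Harmonic measure}

An \emph{admissible sequence} consists of domains and base points
\[
D_j=\{s:\Re s>\delta_j,\ \Im s\in I_j\},\qquad s_j=R_j+it_j\in D_j\qquad(j\geq1),
\]
where $\delta_j\geq0$ and $I_j$ is either a bounded open interval or $\R$, such that
\begin{equation}
\delta_j\to0,\qquad R_j\to\infty,\qquad\operatorname{dist}(t_j,\partial I_j)/R_j\to\infty.
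\end{equation}
The last condition is vacuous when $I_j=\R$. Let $\omega_j$ be the harmonic measure of $D_j$ at $s_j$. If $H$ is bounded and continuous on $\overline{D}_j$ and holomorphic on $D_j$, then $\int H\,d\omega_j=H(s_j)$.

\begin{lemma}\label{lem:side}
The $\omega_j$-measure of the vertical side of $D_j$ tends to $1$.
\end{lemma}

\begin{proof}
We may assume $I_j$ is bounded. Let $\pi\theta_j(s)$ be the angle which the vertical side subtends at $s$. The function $\theta_j$ is bounded and harmonic. It equals $1$ on the vertical side and is at most $1/2$ on the horizontal sides. The measure in question is therefore at least $2\theta_j(s_j)-1$, and $\theta_j(s_j)\to1$ by admissibility.
\end{proof}

\subsection{Limits}

Fix an admissible sequence and a non-principal ultrafilter $\mathcal{U}$ on the positive integers. Let $\mathcal{A}$ be the algebra of uniformly bounded sequences $H=(H_j)_j$, with $H_j$ continuous on $\overline{D}_j$ and holomorphic on $D_j$. It contains the Dirichlet polynomials as constant sequences. For $H\in\mathcal{A}$ and $\gamma\in\R$, we define the \emph{boundary coefficient}
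\begin{equation}
\widehat{H}(\gamma)=\lim_{\mathcal{U}}\int H_j(s)\,e^{i\gamma\Im s}\,d\omega_j(s).
\end{equation}

\begin{lemma}\label{lem:coefficients}
Let $H\in\mathcal{A}$.
\begin{enumerate}
\item For $\lambda\geq0$ and $\gamma\in\R$, we have $\widehat{e_\lambda H}(\gamma)=\widehat{H}(\gamma-\lambda)$.
\item We have $\widehat{H}(0)=\lim_{\mathcal{U}}H_j(s_j)$, and $\widehat{H}(\gamma)=0$ for $\gamma<0$.
\item If $|H_j|\leq1$ for all $j$, then $\|\widehat{H}\|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the vertical side of $D_j$ we have $e_\lambda(s)=e^{-\lambda\delta_j}e^{-i\lambda\Im s}$. All integrands are uniformly bounded, so (1) follows from Lemma \ref{lem:side} and $\delta_j\to0$.

The first claim in (2) is the reproducing property of $\omega_j$. For $\lambda>0$, it gives
\[
\widehat{H}(-\lambda)=\widehat{e_\lambda H}(0)=\lim_{\mathcal{U}}e^{-\lambda s_j}H_j(s_j)=0.
\]

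Applying (2) to $H=1$ and taking complex conjugates, we find $\lim_{\mathcal{U}}\int e^{i\gamma\Im s}\,d\omega_j=0$ for all $\gamma\neq0$. For any finite set $Y\subseteq\R$, we thus have
\[
0\leq\lim_{\mathcal{U}}\int\Bigl|H_j-\sum_{\gamma\in Y}\widehat{H}(\gamma)e^{-i\gamma\Im s}\Bigr|^2d\omega_j=\lim_{\mathcal{U}}\int|H_j|^2\,d\omega_j-\sum_{\gamma\in Y}|\widehat{H}(\gamma)|^2.
\]
This proves (3).
\end{proof}

\begin{proposition}\label{prop:product}
Let $F$ be a complex Dirichlet series with coefficient function $a$, absolutely convergent for $\Re s\geq\sigma_0>0$. Let $A,B\in\mathcal{A}$, and assume $A_j=FB_j$ on $D_j\cap\{\Re s>\sigma_0\}$ for all $j$. Then $\widehat{A}=a*\widehat{B}$.

In particular, if $F$ has integer coefficients and $\inf_j|B_j(s_j)|>0$, then $\widehat{B}$ is a complex denominator for $F$.
\end{proposition}

\begin{proof}
Fix $\gamma\in\R$, and choose $\mu>\max(\gamma,0)$. Let $F_{<\mu}=\sum_{\lambda<\mu}a(\lambda)e_\lambda$, and set
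\[
C_j=e^{\mu s}(A_j-F_{<\mu}B_j).
\]
These functions are uniformly bounded where $\Re s\leq\sigma_0$. Where $\Re s>\sigma_0$, we have
\[
|C_j(s)|\leq|B_j(s)|\sum_{\lambda\geq\mu}|a(\lambda)|e^{-(\lambda-\mu)\sigma_0}.
\]
Hence $C\in\mathcal{A}$, and $A=F_{<\mu}B+e_\mu C$. Lemma \ref{lem:coefficients}(1) gives
\[
\widehat{A}(\gamma)=\sum_{\lambda<\mu}a(\lambda)\widehat{B}(\gamma-\lambda)+\widehat{C}(\gamma-\mu).
\]
By Lemma \ref{lem:coefficients}(2), the last term is zero and the sum equals $(a*\widehat{B})(\gamma)$. The final assertion follows from Lemma \ref{lem:coefficients}(2) and (3).
\end{proof}

\section{Construction of denominators}\label{sec:construction}

\subsection{Mean characteristic}

The Green function of the right half-plane is
\begin{equation}\label{eq:Green}
g(s,w)=\log\Bigl|\frac{s+\overline{w}}{s-w}\Bigr|=\frac12\log\Bigl(1+\frac{4\Re s\,\Re w}{|s-w|^2}\Bigr).
\end{equation}
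We recall the standard formula
\begin{equation}\label{eq:Green-integral}
\int_\R g(\sigma+it,w)\,dt=2\pi\min(\sigma,\Re w).
\end{equation}
We also recall that if $F=f_1/f_0$, with $f_0$ and $f_1$ holomorphic and without common zeros, then
\begin{equation}\label{eq:Laplacian}
\nabla^2\Bigl(\frac12\log(|f_0|^2+|f_1|^2)\Bigr)=2(F^{\#})^2.
\end{equation}
Common zeros add positive point masses to the right-hand side. We write $dm$ for planar Lebesgue measure.

\begin{proposition}\label{prop:mean}
Let $F$ be a Dirichlet series with integer coefficients, absolutely convergent in some half-plane. Assume $F$ continues meromorphically to $\{\Re s>0\}$ with $\mathbf{T}(F)<\infty$. Then $F$ has a complex denominator.
\end{proposition}

\begin{proof}
There are a constant $c$ and intervals $J_j$ of lengths $L_j\to\infty$ such that the half-strips $\Pi_j=\{\Re s>0,\ \Im s\in J_j\}$ satisfy
\[
2\int_{\Pi_j}\Re w\cdot F^{\#}(w)^2\,dm(w)\leq cL_j.
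\]
Consider the Green potentials
\[
v_j(s)=\frac1\pi\int_{\Pi_j}g(s,w)F^{\#}(w)^2\,dm(w)\geq0.
\]
By \eqref{eq:Green-integral}, we have
\begin{equation}\label{eq:potential}
\int_\R v_j(\sigma+it)\,dt\leq cL_j\qquad\text{for all }\sigma>0.
\end{equation}
In particular $v_j$ is not identically infinite. Hence it is continuous on $\Pi_j$ and satisfies $\nabla^2v_j=-2(F^{\#})^2$ there.

Write $F=f_1/f_0$, with $f_0$ and $f_1$ holomorphic and without common zeros on the right half-plane. By \eqref{eq:Laplacian}, the function $\frac12\log(|f_0|^2+|f_1|^2)+v_j$ is harmonic on $\Pi_j$. Since $\Pi_j$ is simply connected, this function is the real part of a holomorphic function $h_j$. Set $A_j=f_1e^{-h_j}$ and $B_j=f_0e^{-h_j}$. On $\Pi_j$ we then have
\begin{equation}\label{eq:AB}
A_j=FB_j,\qquad|A_j|^2+|B_j|^2=e^{-2v_j}\leq1.
\end{equation}

We may assume $L_j\geq9$ for all $j$. Put $R_j=L_j^{1/2}$. By \eqref{eq:potential}, there is a point $t_j$ in the middle third of $J_j$ such that $s_j=R_j+it_j$ satisfies $v_j(s_j)\leq3c$. Take $\delta_j=1/j$, and let $I_j$ be obtained by shortening $J_j$ by $1$ at each end. This gives an admissible sequence with $\overline{D}_j\subseteq\Pi_j$, and $A,B\in\mathcal{A}$.

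By \eqref{eq:AB}, we have $|B_j(s_j)|^2(1+|F(s_j)|^2)\geq e^{-6c}$ for large $j$. The values $F(s_j)$ converge to the constant term of $F$. After discarding finitely many $j$, we therefore have $\inf_j|B_j(s_j)|>0$, and Proposition \ref{prop:product} applies.
\end{proof}

\subsection{The infinite polydisc}

\begin{proposition}\label{prop:polydisc}
Let $F$ be an ordinary Dirichlet series with integer coefficients. Suppose $GF=H$ for some $G,H\in\mathcal{N}$ with $G\neq0$. Then $F$ has a complex denominator.
\end{proposition}

\begin{proof}
Let $c$ be the sum of the suprema \eqref{eq:Nevanlinna} for $G$ and for $H$.

(\emph{Step 1: Finitely many variables}) Fix $d$. The function $\varphi=\log\max(1,|G_d|,|H_d|)$ is continuous and plurisubharmonic on $\D^d$. Its mean over a torus centered at the origin increases with each of the $d$ radii, so all such means are at most $c$.

Now view $G_d$, $H_d$ and $\varphi$ as functions of $s$, through $z_k=p_k^{-s}$. The two Dirichlet series converge absolutely for $\Re s>0$. For $j\geq1$, the function $\varphi$ is bounded, continuous and subharmonic on $\{\Re s\geq1/j\}$. Let $u_j$ be the Poisson integral of its boundary values on this half-plane. Then $u_j\geq\varphi\geq0$.

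As $R\to\infty$, the value $u_j(R)$ tends to the mean of $\varphi$ over the torus $\{|z_k|=p_k^{-1/j}\}$. Indeed, the corresponding statement holds for each character of this torus, because the $\log p_k$ are linearly independent over $\Q$. It then holds for all continuous functions by uniform approximation. So we can choose $R_j\geq3j$ with $u_j(R_j)\leq c+1$.

Let $B_j$ be a holomorphic function on $\{\Re s>1/j\}$ with $|B_j|=e^{-u_j}$. The three functions $B_j$, $G_dB_j$ and $H_dB_j$ are bounded by $1$. Use the admissible sequence $D_j=\{\Re s>2/j\}$ and $s_j=R_j$. By Lemma \ref{lem:coefficients} and Proposition \ref{prop:product}, the function $b_d=\widehat{B}$ vanishes on $(-\infty,0)$ and satisfies
\begin{equation}\label{eq:bd}
e^{-c-1}\leq|b_d(0)|\leq\|b_d\|\leq1,\qquad\|G_d*b_d\|\leq1,\qquad\|H_d*b_d\|\leq1.
\end{equation}

(\emph{Step 2: Limit in $d$}) Define $b(\gamma)=\lim_{\mathcal{U}}b_d(\gamma)$, so that $b(0)\neq0$. For fixed $\gamma$, the value $(G*b)(\gamma)$ involves only the coefficients of $n^{-s}$ in $G$ with $n\leq e^\gamma$. These agree with the coefficients of $G_d$ for large $d$. Hence $(G*b)(\gamma)=\lim_{\mathcal{U}}(G_d*b_d)(\gamma)$, and likewise for $H$. Applying \eqref{eq:bd} on finite subsets of $\R$ gives $\|G*b\|\leq1$ and $\|H*b\|\leq1$.

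(\emph{Step 3: Shift}) Let $\mu=\ord G$, and set $b'(\gamma)=(G*b)(\gamma+\mu)$. By \eqref{eq:leading}, the function $b'$ vanishes on $(-\infty,0)$ and has $b'(0)\neq0$. We have $\|b'\|\leq1$, and
\[
(F*b')(\gamma)=(F*(G*b))(\gamma+\mu)=(H*b)(\gamma+\mu).
\]
So $\|F*b'\|\leq1$, and $b'$ is a complex denominator for $F$.
\end{proof}

\section{Rationality}\label{sec:main}

\subsection{Main theorems}

We first record an estimate for large $\sigma$. If $F$ converges absolutely in some half-plane, then $F'(\sigma+it)$ decays exponentially as $\sigma\to\infty$, uniformly in $t$. So there is $\sigma_1>0$ with
\begin{equation}\label{eq:tail}
\sup_{t\in\R}\int_{\sigma_1}^{\infty}\sigma F^{\#}(\sigma+it)^2\,d\sigma<\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Assume (2). After discarding finitely many $s_j$, the domains $D_j=\{\Re s>1/j\}$ with base points $s_j$ form an admissible sequence. Proposition \ref{prop:product}, applied to the constant sequences $A$ and $B$, gives a complex denominator for $F$. If instead (3) holds, Proposition \ref{prop:mean} gives one. In both cases, (1) follows from Corollary \ref{cor:formal}.

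Assume (1), and write $QF=P$. Every exponent of $P$ is at least $\ord Q$, so we may translate exponents and assume $\ord Q=0$. Then $P$ and $Q$ are bounded on the right half-plane, and $Q(s)$ tends to a nonzero constant as $\Re s\to\infty$. This proves (2) and the meromorphic continuation in (3).

Rescale so that $u=\frac12\log(|P|^2+|Q|^2)\leq0$ on the right half-plane. The Riesz decomposition of $u$ and \eqref{eq:Laplacian} give
\[
\frac1\pi\int_{\Re w>0}g(R,w)F^{\#}(w)^2\,dm(w)\leq-u(R),
\]
and the right-hand side stays bounded as $R\to\infty$. If $0<\Re w<R$ and $|\Im w|<R$, then \eqref{eq:Green} shows
\[
g(R,w)\geq\frac12\log\Bigl(1+\frac{2\Re w}{R}\Bigr)\geq\frac{\Re w}{2R}.
\]
Hence $\int_{-R}^{R}\int_0^R\sigma F^{\#}(\sigma+it)^2\,d\sigma\,dt=O(R)$. Together with \eqref{eq:tail}, this gives $\mathbf{T}(F)<\infty$.

The last assertion of the theorem is Lemma \ref{lem:fg}.
\end{proof}

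\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (1) follows from Proposition \ref{prop:polydisc}, Corollary \ref{cor:formal} and Lemma \ref{lem:Fatou}.

For (2), suppose $F\in\mathcal{N}$. The same three results apply with $G=1$, and $F$ converges on $\D^d$. So $F$ has the form \eqref{eq:cyclotomic} by Lemma \ref{lem:cyclotomic}.

Next, suppose $F$ has the form \eqref{eq:cyclotomic}. For $0<q<1$, the means of $|1-w|^{-q}$ on circles $|w|=r<1$ are bounded. A nontrivial monomial sends the Haar measure of $\T^d$ to that of $\T$, so each $(1-m_i^{-s})^{-1}$ lies in $\mathcal{H}^q$. H\"older's inequality gives $F\in\mathcal{H}^p$ whenever $p>0$ and $kp<1$. Finally, $\mathcal{H}^p\subseteq\mathcal{N}$ because $\log^+x\leq x^p/p$.
\end{proof}

\subsection{Values}

We use Ahlfors' second fundamental theorem in the following form \cite[Chapter 5]{Hayman}. Fix three distinct points of $\C\cup\{\infty\}$. There is a constant $h$ such that every nonconstant $f$ meromorphic on $\{|z|\leq r\}$ satisfies
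\begin{equation}\label{eq:Ahlfors}
\mathrm{S}(r)\leq n+h\,\mathrm{L}(r),\qquad\mathrm{S}(r)=\frac1\pi\int_{|z|<r}(f^{\#})^2\,dm,\qquad\mathrm{L}(r)=\int_{|z|=r}f^{\#}\,|dz|,
\end{equation}
where $n$ is the number of points of the disc at which $f$ takes one of the three values.

\begin{proof}[Proof of Corollary \ref{cor:values}]
We first recall the usual length-area consequence of \eqref{eq:Ahlfors}. Suppose $f$ is nonconstant and meromorphic on $\{|z|<2\rho\}$, and takes the three values at $n<\infty$ points. We claim
\begin{equation}\label{eq:area}
\mathrm{S}(\rho)\leq n+2\pi^2h^2/\log2.
\end{equation}
We may assume $\mathrm{S}(\rho)>n$. For $\rho<r<2\rho$, the inequality \eqref{eq:Ahlfors} and Cauchy--Schwarz give $(\mathrm{S}(r)-n)^2\leq2\pi^2h^2r\,\mathrm{S}'(r)$. Dividing by $r(\mathrm{S}(r)-n)^2$ and integrating proves \eqref{eq:area}.

Suppose there are intervals $J$ with $|J|\to\infty$ and $n(J)=O(|J|)$. Let $J'$ be obtained by shortening $J$ by $\epsilon$ at each end, and let $\sigma_1$ be as in \eqref{eq:tail}. Cover the rectangle $\{0\leq\sigma\leq\sigma_1,\ t\in J'\}$ by $O(|J|)$ discs of radius $\epsilon/2$ centered in it, such that the doubled discs have bounded overlap. The doubled discs lie in $\{\sigma>-\epsilon,\ t\in J\}$. Summing \eqref{eq:area} shows that the integral of $(F^{\#})^2$ over the rectangle is $O(|J|)$. With \eqref{eq:tail}, this gives $\mathbf{T}(F)<\infty$. By Theorem \ref{thm:A}, the series $F$ is rational, contrary to hypothesis.
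\end{proof}

\subsection{Sets of integers}

Call a subset of $\Z^d$ a \emph{cell} if it is defined by finitely many linear inequalities and congruences with integer coefficients. Call a subset of $\Z_{\geq0}^d$ \emph{semilinear} if it is a finite union of sets $\alpha_0+\Z_{\geq0}\alpha_1+\cdots+\Z_{\geq0}\alpha_r$ with $\alpha_i\in\Z_{\geq0}^d$. We use three known results.
\begin{enumerate}
\item[(a)] For nonzero $\alpha_1,\ldots,\alpha_k\in\Z_{\geq0}^d$, there is a finite partition of $\Z^d$ into cells, on each of which the coefficient of $z^x$ in $\prod_i(1-z^{\alpha_i})^{-1}$ is a polynomial in $x$ with rational coefficients \cite{Sturmfels}.
\item[(b)] A finite union of cells contained in $\Z_{\geq0}^d$ is semilinear \cite{GS}.
\item[(c)] Every semilinear set is a finite disjoint union of sets $\alpha_0+\Z_{\geq0}\alpha_1+\cdots+\Z_{\geq0}\alpha_r$ with $\alpha_1,\ldots,\alpha_r$ linearly independent \cite{ES}.
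\end{enumerate}

\begin{proof}[Proof of Corollary \ref{cor:sets}]
Set $F=\sum_{n\in X}n^{-s}$. The stated condition on $X$ means that its elements involve only finitely many primes $p_1,\ldots,p_d$, and that their exponent vectors form a semilinear set. If this holds, then $F$ has the form \eqref{eq:cyclotomic} by (c), and Theorem \ref{thm:B}(2) applies.

Conversely, suppose $F\in\mathcal{N}$. By Theorem \ref{thm:B}(2), the series $F$ is a finite $\Z$-linear combination of monomial multiples of a series as in (a). So its coefficient function is given by a rational polynomial $q$ on each cell of some finite partition of $\Z^d$. If $N$ is a common denominator for these polynomials, then $q(x+2Ny)-q(x)\in2\Z$ for all $x,y\in\Z^d$. The set where the coefficient is odd is therefore a finite union of cells. This set is the support of $F$, and it is semilinear by (b).
\end{proof}

\begin{thebibliography}{99}

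\bibitem{Bayart} F. Bayart, \emph{Hardy spaces of Dirichlet series and their composition operators}, Monatsh. Math. 136 (2002).

\bibitem{BellChen} J. P. Bell and S. Chen, \emph{Power series with coefficients from a finite set}, J. Combin. Theory Ser. A 151 (2017).

\bibitem{Bertin} M.-J. Bertin, A. Decomps-Guilloux, M. Grandet-Hugot, M. Pathiaux-Delefosse and J.-P. Schreiber, \emph{Pisot and Salem numbers}, Birkh\"auser, 1992.

\bibitem{Borel} \'E. Borel, \emph{Sur une application d'un th\'eor\`eme de M. Hadamard}, Bull. Sci. Math. 18 (1894).

\bibitem{Bost} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES 93 (2001).

\bibitem{Boyd} D. W. Boyd, \emph{Kronecker's theorem and Lehmer's problem for polynomials in several variables}, J. Number Theory 13 (1981).

\bibitem{BP} O. F. Brevig and K.-M. Perfekt, \emph{A mean counting function for Dirichlet series and compact composition operators}, Adv. Math. 385 (2021).

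\bibitem{Cantor} D. G. Cantor, \emph{Power series with integral coefficients}, Bull. Amer. Math. Soc. 69 (1963).

\bibitem{Carlson} F. Carlson, \emph{\"Uber Potenzreihen mit ganzzahligen Koeffizienten}, Math. Z. 9 (1921).

\bibitem{Dwork} B. Dwork, \emph{On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. 82 (1960).

\bibitem{ES} S. Eilenberg and M. P. Sch\"utzenberger, \emph{Rational sets in commutative monoids}, J. Algebra 13 (1969).

\bibitem{Fatou} P. Fatou, \emph{S\'eries trigonom\'etriques et s\'eries de Taylor}, Acta Math. 30 (1906).

\bibitem{GS} S. Ginsburg and E. H. Spanier, \emph{Semigroups, Presburger formulas, and languages}, Pacific J. Math. 16 (1966).

\bibitem{GNZ} K. Guo, J. Ni and Q. Zhou, \emph{Dirichlet series and the Nevanlinna class in infinitely many variables}, preprint, 2022.

\bibitem{Hayman} W. K. Hayman, \emph{Meromorphic functions}, Clarendon Press, 1964.

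\bibitem{HLS} H. Hedenmalm, P. Lindqvist and K. Seip, \emph{A Hilbert space of Dirichlet series and systems of dilated functions in $L^2(0,1)$}, Duke Math. J. 86 (1997).

\bibitem{Helson} H. Helson, \emph{On a theorem of Szeg\"o}, Proc. Amer. Math. Soc. 6 (1955).

\bibitem{HL} H. Helson and D. Lowdenslager, \emph{Prediction theory and Fourier series in several variables}, Acta Math. 99 (1958).

\bibitem{Laurent} M. Laurent, \emph{Linear forms in two logarithms and interpolation determinants}, Acta Arith. 66 (1994).

\bibitem{Martineau} A. Martineau, \emph{Extension en $n$-variables d'un th\'eor\`eme de P\'olya--Carlson concernant les s\'eries de puissances \`a coefficients entiers}, C. R. Acad. Sci. Paris 273 (1971).

\bibitem{Salem} R. Salem, \emph{Power series with integral coefficients}, Duke Math. J. 12 (1945).

\bibitem{Smyth} C. J. Smyth, \emph{A Kronecker-type theorem for complex polynomials in several variables}, Canad. Math. Bull. 24 (1981).

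\bibitem{Straube} E. J. Straube, \emph{Power series with integer coefficients in several variables}, Comment. Math. Helv. 62 (1987).

\bibitem{Sturmfels} B. Sturmfels, \emph{On vector partition functions}, J. Combin. Theory Ser. A 72 (1995).

\bibitem{Szego} G. Szeg\H{o}, \emph{\"Uber Potenzreihen mit endlich vielen verschiedenen Koeffizienten}, Sitzungsber. Preuss. Akad. Wiss. (1922).

\end{thebibliography}

\end{document}
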